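# P-Matrix Linear Complementarity on Graphs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact algorithm for the linear complementarity problem with a P-matrix of bounded treewidth. Its expected running time is polynomial in the input length and in the size of the smallest certificate, of a simple linear kind, that the solution is unique. The certificate is not part of the input. In particular, banded problems can be solved in deterministic polynomial time whenever the P-property survives relative perturbations of the entries of inverse polynomial size. This includes every sign pattern that forces the P-property, even when the handicap is exponential under all rescalings. The result answers a question of Gärtner and Sprecher for these matrices. For arbitrary banded P-matrices the question remains open.

## 1 Introduction

The *linear complementarity problem* LCP$(M,q)$ asks for vectors $z,w\ge0$ with $w=Mz+q$ and $z^\top w=0$. It models quadratic programs, equilibria of games and markets, and piecewise linear circuits [9]. There is a unique solution for every $q$ exactly when $M$ is a *P-matrix*, meaning that all its principal minors are positive [18]. In this case the problem is not NP-hard unless NP = coNP [16], but no polynomial algorithm is known. Interior point methods take time polynomial in the input length and a parameter called the *handicap* [14]. Ma, Végh and Vladu recently reduced the dependence on the handicap to its square root [15]. E.-Nagy and Végh replaced the handicap by its best value under row scaling [10], which can still be exponential.

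One may hope to do better when $M$ is sparse. Gärtner and Sprecher gave a polynomial algorithm for tridiagonal and Hessenberg P-matrices, and asked whether there is one for every fixed bandwidth [12]. Dynamic programming gives approximate solutions to continuous problems of bounded treewidth [3], but it does not by itself give exact ones. Indeed, subset sum with items $a_j$ and target $b$ is a banded LCP: give a variable $z_j$ the slack $a_j-z_j$, give a variable $s_j$ the slack $s_j-s_{j-1}-z_j$ (with $s_0=0$), and add two variables with slacks $\pm(s_n-b)$. An exact algorithm must therefore use the P-property in an essential way.

In this paper, we solve P-matrix problems of any fixed treewidth in expected time polynomial in the input length and a new parameter $\tau(M,q)$. Roughly, $\tau$ counts the consequences of $w=Mz+q$ that are needed to refute every wrong candidate by a noticeable relative amount. We show that $\tau$ is polynomial for tridiagonal P-matrices and for matrices of polynomial optimized handicap. It is also polynomial for matrices of inverse polynomial *margin*, the relative amount by which the entries can change without destroying the P-property. The last class is the new one, and on it the algorithm can be made deterministic. For instance, the matrix
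$$\begin{pmatrix}1&a&0\\0&1&a\\a&0&1\end{pmatrix},\qquad a>0,\tag{1}$$
has margin one because of its signs, while its optimized handicap grows linearly with $a$. (A similar example of large handicap appears in [10].) We handle every bounded-treewidth matrix whose signs force the P-property, with arbitrary magnitudes and arbitrary $q$. Kakimura's algorithm for sign-solvable problems [13] instead requires the signs of $M$ and $q$ to determine those of the solution.

We do not settle the question of Gärtner and Sprecher in full, because we do not know whether $\tau$ is polynomial for all banded P-matrices. A bound on $\tau$, even a nonconstructive one, would give a randomized polynomial algorithm.

Our method solves each bag of a tree decomposition exactly, but lets adjacent bags disagree slightly. They need only agree on the signs of a few affine tests. A certificate yields a small set of tests that forces all such relaxed solutions to be close to the true one. These tests depend on the unknown solution, so we learn an adequate substitute by repeatedly finding a relaxed solution and doubling the weights of the tests that would have exposed it. The outer loop is a form of counterexample-guided abstraction refinement [6]. The doubling is the reweighting technique of Welzl [20], Clarkson [7], and Brönnimann and Goodrich [5].

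## 2 Preliminaries

This section fixes notation, collects the known results that we need, and defines $\tau$.

Absolute values and inequalities of vectors and matrices are taken entry by entry. The input consists of an integer P-matrix $M$ of order $n$ and an integer vector $q$, of total encoding length $L$. We use two standard facts [19]. Linear systems, also with strict inequalities, can be solved in polynomial time. A positive optimal value of a rational linear program is at least $2^{-p}$, where $p$ is polynomial in the encoding length of the program.

### 2.1 P-matrices

Fiedler and Pták [11] showed that $M$ is a P-matrix if and only if every $d\ne0$ has an index $i$ with $d_i(Md)_i>0$. They also showed that a P-matrix with nonpositive off-diagonal entries has a nonnegative inverse.

A pair $y=(z,w)$ is *complementary* if $z,w\ge0$ and $z^\top w=0$. With $A=[M,-I]$, the solution $y^*=(z^*,w^*)$ is the complementary pair with $Ay^*=-q$. For a complementary pair $y$ we write $x=(d,e)=y-y^*$. Then
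$$d_ie_i=-z_iw_i^*-z_i^*w_i\le0\qquad\text{for all }i.\tag{2}$$

Let $\Delta=\prod_i(1+|q_i|+\sum_j|M_{ij}|)$, which bounds all minors of $[M,q]$. By Cramer's rule, $z^*\le\Delta$ and the entries of $y^*$ have denominators at most $\Delta$. Put $U=(n+1)\Delta^2$ and $\delta_0=1/(3\Delta^2)$. Given $z$ with $\|z-z^*\|_\infty<\delta_0$, continued fractions recover $z^*$ in polynomial time [19]. We call this *rounding* $z$.

### 2.2 Tree decompositions

The graph of $M$ joins $i\ne j$ when $M_{ij}$ or $M_{ji}$ is nonzero. A *tree decomposition* assigns a bag $X_u$ of indices to each node $u$ of a tree. Every index and every edge must lie in some bag, and the bags containing any one index must form a subtree. Its width is the largest bag size minus one, and the *treewidth* is the least possible width. If $M_{ij}=0$ for $|i-j|>k$, then the treewidth is at most $k$.

Throughout, the treewidth is at most a constant $k$, on which the degrees of our polynomials may depend. Bodlaender's algorithm [4] finds a decomposition of width at most $k$. By duplicating bags we make it a rooted binary tree with $N$ nodes, where $2\le N=O(n)$.

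Let $B_u$ be the intersection of $X_u$ with its parent's bag, empty at the root, and let $F_u=X_u\setminus B_u$. The sets $F_u$ partition the indices. Let $I_u$ be the union of these sets over the subtree rooted at $u$. Every neighbor of an index in $I_u$ lies in $I_u\cup B_u$. Moreover, $I_u\cup B_u$ is the disjoint union of $X_u$ and the sets $I_c$ of the children $c$ of $u$.

### 2.3 Arrangements and lattice points

A set of $r$ affine functions on $\mathbb R^\ell$ takes at most $(2r+1)^\ell$ sign vectors, with signs in $\{-,0,+\}$. The points with a given sign vector form a *cell*. For fixed $\ell$, the cells can be listed in polynomial time by adding one function at a time and solving linear systems. Barvinok's algorithm [1] counts the integer points of a rational polytope of fixed dimension in polynomial time. By repeated bisection, it also lets us sample such a point uniformly.

### 2.4 Certificates

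Let $G$ be a rational matrix with $n$ columns, and let $m\ge2$ be an integer. We call $(G,m)$ a *certificate* if $y^*$ is the only complementary pair $y$ for which $x=y-y^*$ satisfies
$$|GAx|\le\frac1m\,|GA|\,|x|.\tag{3}$$
Each row of $G$ combines the equations $w=Mz+q$ into one equation. The definition says that every wrong complementary pair violates one of these by more than a $1/m$ fraction of the total absolute change in its terms.

The *size* of a certificate is $m$ plus the encoding length of $G$, and $\tau(M,q)$ is the least size of a certificate. Lemma 7 will show that one always exists. Scaling a row does not affect (3), so we may take $G$ to be integral at a polynomial cost in size.

## 3 Drafts and tests

In this section we define relaxed solutions and show how to find them. We then convert a certificate into a set of tests that controls their error.

A *local vector* at a node $u$ consists of a vector $z^u$ indexed by $X_u$ and, for each child $c$, a vector $\sigma^{u,c}$ indexed by $B_c$. We extend $\sigma^{u,c}$ by zeros to $X_u$. Its entry $i$ stands for the partial sum $\sum_{j\in I_c}M_{ij}z_j$. The local vector determines
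$$w_i^u=q_i+\sum_{j\in X_u}M_{ij}z_j^u+\sum_c\sigma_i^{u,c}\quad(i\in F_u),\qquad
\sigma_i^u=\sum_{j\in F_u}M_{ij}z_j^u+\sum_c\sigma_i^{u,c}\quad(i\in B_u).$$
It is *feasible* if its entries lie in $[-U,U]$, and each $i\in F_u$ has $z_i^u,w_i^u\ge0$ and $z_i^uw_i^u=0$.

A *draft* is a choice of a feasible local vector at every node. Its *value* is the complementary pair $(z,w)$ with $z_i=z_i^u$ and $w_i=w_i^u$ for $i\in F_u$. If $u$ has parent $p$, the draft gives two descriptions of their common boundary:
$$a_u=(z^u_{B_u},\ \sigma^u),\qquad b_u=(z^p_{B_u},\ \sigma^{p,u}).$$
Both have dimension at most $\ell=2k+2$, and they need not be equal. The entries and partial sums of $z^*$ form the *true draft*. It has value $y^*$, and its two descriptions at each $u$ coincide in a point $a_u^*$.

A *test* is a non-root node $u$ together with an affine function $h$ with integer coefficients. It *cuts* a draft if $h(a_u)$ and $h(b_u)$ have different signs. No test cuts the true draft.

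To find a draft that is cut by no test in a given set $\mathcal R$, we list the cells of the tests at each node and process the tree from the leaves up. A cell at $u$ is marked if it contains $a_u$ for some feasible local vector whose points $b_c$ all lie in marked cells of the children. At the root only the condition on the children is imposed. We then trace the choices back down.

**Lemma 1.** *This procedure finds a draft cut by no test in $\mathcal R$, in time polynomial in $L$ and the encoding length of $\mathcal R$.*

*Proof.* Fix cells at $u$ and at its at most two children. For each $i\in F_u$, fix which of $z_i^u,w_i^u$ is zero. There are polynomially many such choices, and each gives a linear system in at most $3k+3$ variables. A draft is uncut exactly when $a_u$ and $b_u$ share a cell for every $u$, so the procedure finds one if one exists. The true draft is one. ∎

Finitely many tests cannot enforce relative accuracy at arbitrarily small scales. We therefore need to allow a small additive error in (3).

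**Lemma 2.** *For a certificate of size $S$, there is $\delta\ge2^{-\operatorname{poly}(L,S)}$ such that every complementary pair with*
$$|GAx|\le\frac1m|GA|\,|x|+\delta\mathbf 1\tag{4}$$
*has $\|d\|_\infty<\delta_0$.*

*Proof.* Fix an index $j$, a weak sign for every entry of $x$, and a vanishing member of each pair $z_i,w_i$. Complementarity, (4), and $|d_j|\ge\delta_0$ are then linear constraints on $(x,\delta)$. Minimize $\delta\ge0$ subject to them. If this program is feasible, its optimum is attained, and it is positive by the definition of a certificate. Hence it is at least $2^{-\operatorname{poly}(L,S)}$. Take $\delta$ below this common bound. ∎

For a row $\lambda^\top$ of $G$ and a node $u$, define a linear function of boundary descriptions by
$$\psi_u^\lambda(\zeta,\sigma)=\lambda_{B_u}^\top\sigma-\lambda_{I_u}^\top M_{I_uB_u}\zeta.$$
This function carries the contribution of the indices in $I_u$ to the equation given by $\lambda$. The row may be dense, but only this one number crosses the boundary.

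**Lemma 3.** *Given an integral certificate of size $S$, there is a set $\mathcal H^*$ of tests such that the value of every draft not cut by $\mathcal H^*$ has $\|z-z^*\|_\infty<\delta_0$. The number of tests and their bit lengths are polynomial in $L$ and $S$. Every test has the form $2^b\psi_u^\lambda-t$ with integers $b\ge0$ and $t$.*

*Proof.* Take $\delta$ from Lemma 2. Let $P=2Nm$, and let $\gamma=2^{-b}\le\delta/(4N)$ with $b$ polynomial. For each row $\lambda$ and non-root node $u$, choose a multiple $\theta$ of $\gamma$ within distance $\gamma$ of $\psi_u^\lambda(a_u^*)$. Include the tests that compare $\psi_u^\lambda$ with
$$\theta\pm i2^j\gamma\qquad(0\le i\le2P,\ \ 0\le j\le J).$$
Local vectors are bounded, so a polynomial $J$ suffices for these thresholds to cover all values of $\psi_u^\lambda$ on drafts. The gap between consecutive thresholds around a number $\xi$ is at most $\gamma+|\xi-\theta|/P$.

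Fix an uncut draft and a row $\lambda$. Put
$$\alpha_u=\psi_u^\lambda(a_u-a_u^*),\qquad\beta_u=\psi_u^\lambda(b_u-a_u^*),\qquad t_j=(\lambda^\top M)_jd_j-\lambda_je_j,$$
with $\alpha_u=0$ at the root. Since the draft is uncut,
$$|\alpha_u-\beta_u|\le|\alpha_u|/P+2\gamma.\tag{5}$$

We claim that at every node
$$\alpha_u=\sum_c\beta_c+\sum_{j\in F_u}t_j.\tag{6}$$
Drop the subscript $u$ from $X,B,F$, and let $H$ be the union of the sets $I_c$. Let $f$ and $v$ be the differences of $z^u$ and of $\sum_c\sigma^{u,c}$ from their values in the true draft. Then $d_F=f_F$ and $e_F=M_{FX}f+v_F$. The separation properties in Section 2.2 give
$$\sum_c\beta_c=\lambda_X^\top v-\lambda_H^\top M_{HX}f,$$
$$\sum_{j\in F}t_j=\lambda_X^\top M_{XF}f_F+\lambda_H^\top M_{HF}f_F-\lambda_F^\top(M_{FX}f+v_F).$$
Their sum is
$$\lambda_B^\top(v_B+M_{BF}f_F)-(\lambda_H^\top M_{HB}+\lambda_F^\top M_{FB})f_B=\alpha_u,$$
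which proves (6).

By induction, $\alpha_u$ equals $\sum_{j\in I_u}t_j$ plus the sum of $\beta_{u'}-\alpha_{u'}$ over the proper descendants $u'$ of $u$. Write $\Lambda=|\lambda^\top A|\,|x|$, and let $E$ be the sum of $|\alpha_u-\beta_u|$ over all non-root nodes. Then $|\alpha_u|\le\Lambda+E$ for every $u$. Summing (5) gives
$$E\le\frac{\Lambda+E}{2m}+2N\gamma,\qquad\text{and hence}\qquad E\le\frac\Lambda m+\delta.$$
At the root, the same expansion shows that $|\lambda^\top Ax|=|\sum_jt_j|\le E$. Thus (4) holds in every row, and Lemma 2 applies. ∎

## 4 Learning the tests

We cannot construct $\mathcal H^*$, as we know neither $G$ nor $y^*$. In this section we show that its existence is enough.

The algorithm runs in phases $g=1,2,4,\dots$. In phase $g$, let $\mathcal H$ be the set of all tests whose coefficients lie in $[-2^g,2^g]$. This set is too large to list, but $\log|\mathcal H|=O(g+\log n)$. Initially every test has weight one. Call a draft *light* if the tests that cut it have at most a $1/(2g)$ fraction of the total weight. Let
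$$Q=(2|\mathcal H|+1)^{2\ell N},\qquad r=\lceil2g(1+\ln Q)\rceil.$$
A round consists of the following steps.

1. Draw $r$ tests independently, with probabilities proportional to their weights.
2. Use Lemma 1 to find a draft cut by none of them.
3. Round its vector $z$. If the result solves the LCP, output it and stop.
4. If the draft is light, double the weight of every test that cuts it.

The phase ends after $4g\lceil\log_2|\mathcal H|\rceil$ doubling steps.

**Lemma 4.** *Phase $g$ takes expected time polynomial in $L$ and $g$. If $\mathcal H^*\subseteq\mathcal H$ and $|\mathcal H^*|\le g$, then the algorithm stops during this phase.*

*Proof.* The set of tests cutting a draft is determined by the cells of $\mathcal H$ that contain its points $a_u$ and $b_u$. There are therefore at most $Q$ such sets. A set with more than a $1/(2g)$ fraction of the weight is missed by the sample with probability at most $\exp(-r/(2g))\le1/(2Q)$. With probability at least $1/2$, then, every draft that survives the sample is light. So each doubling step takes at most two rounds in expectation.

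We represent the weights by the list of drafts used for doubling. Suppose that there are $T$ of them, and fix a node $u$. Regard a test at $u$ as an integer point in its space of coefficients, of dimension at most $\ell+1$. Each of the $2T$ stored points $a_u,b_u$ defines a linear function $h\mapsto h(a_u)$ or $h\mapsto h(b_u)$ on this space. The weight is constant on every cell of these functions.

After clearing denominators, a strict inequality between integers can be written as a weak one. Barvinok's algorithm therefore counts the tests in each cell, and allows us to sample by weight. Adding the two functions of the current draft allows us to check whether it is light. By Lemma 1, all drafts have encoding length polynomial in $L$ and $g$. This proves the time bound.

Now suppose that $\mathcal H^*\subseteq\mathcal H$ and $|\mathcal H^*|\le g$. By Lemma 3, every draft that reaches step 4 is cut by some test in $\mathcal H^*$. After $T$ doubling steps, one of these tests has weight at least $2^{T/g}$. The total weight is at most
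$$|\mathcal H|\,(1+1/(2g))^T\le|\mathcal H|\,2^{0.73\,T/g}.$$
Hence $T<4g\log_2|\mathcal H|$, and the phase cannot end without an output. ∎

Together, these lemmas give our main theorem.

**Theorem 5.** *For every fixed $k$, a Las Vegas algorithm solves LCP$(M,q)$ for P-matrices of treewidth at most $k$, in expected time polynomial in $L$ and $\tau(M,q)$.*

*Proof.* Every output is checked in step 3. Apply Lemma 3 to a smallest certificate, scaled to be integral. The conditions of Lemma 4 hold as soon as $g$ exceeds a polynomial in $L$ and $\tau$. ∎

Randomness and lattice point counting are needed only because the directions of the tests are unknown.

**Corollary 6.** *If an integer matrix $G$ is given, and $(G,m)$ is a certificate for some unknown $m$, the problem can be solved deterministically in time polynomial in $L$ and the size of this certificate.*

*Proof.* In phase $g$, let $\mathcal H$ consist of the tests $2^g\psi_u^\lambda-t$ with $|t|\le2^{2g}$. Once $g$ exceeds a polynomial bound, this set contains a positive multiple of every test in $\mathcal H^*$.

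For fixed $u$ and $\lambda$, order the tests by $t$. Those that cut a draft are consecutive, so the weight is a step function with $O(T+1)$ steps. Replace step 1 by choosing at most $2g$ weighted quantiles in each such class, so that every run of unchosen tests has at most a $1/(2g)$ fraction of the weight of its class. Every draft found in step 2 is then light. The bound on the number of doubling steps is unchanged. ∎

## 5 Matrices with small certificates

We now bound $\tau$ for three classes of matrices. The bounds themselves do not use treewidth.

If $C$ is a nonsingular $n\times n$ submatrix of $A$, we call it a *basis*, and call $C^{-1}A$ its *tableau*. The matrix $C^{-1}$ has encoding length polynomial in $L$. If $C$ contains one column of each pair $z_i,w_i$, then $-C^{-1}A$ becomes $[M',-I]$ after exchanging the members of some pairs. The matrix $M'$ is a *principal pivot transform* of $M$, and is again a P-matrix [9].

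### 5.1 Matrices with a margin

The *margin* $\rho(M)$ is the supremum of those $\varepsilon\in[0,1]$ for which every $\widetilde M$ with $|\widetilde M-M|\le\varepsilon|M|$ is a P-matrix. It is positive for every P-matrix, and positive row and column scalings do not change it.

**Lemma 7.** *The pair $(I,\lceil4/\rho(M)\rceil)$ is a certificate for every $q$. Moreover, $\tau(M,q)\le\operatorname{poly}(L)+\lceil4/\rho(M')\rceil$ for every principal pivot transform $M'$ of $M$.*

*Proof.* For $G=I$, inequality (3) reads $|Md-e|\le(|M||d|+|e|)/m$. Substituting $|e|\le|M||d|+|Md-e|$ gives
$$|Md-e|\le\varepsilon|M||d|,\qquad\varepsilon=\frac2{m-1}<\rho(M).$$
As in the theorem of Oettli and Prager [17], we can now choose $|\eta_i|\le\varepsilon$ so that the matrix $\widetilde M_{ij}=M_{ij}+\eta_i|M_{ij}|\operatorname{sgn}d_j$ satisfies $\widetilde Md=e$. This is a P-matrix. By (2) and the Fiedler–Pták criterion, $d=0$, and then $e=0$.

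For $M'$, take $G=-C^{-1}$ with the corresponding basis $C$. Exchanging $z_i$ and $w_i$ preserves (2), so the same argument applies. ∎

Corollary 6 with $G=I$ now gives the following.

**Theorem 8.** *For every fixed $k$, LCP$(M,q)$ can be solved deterministically for P-matrices of treewidth at most $k$, in time polynomial in $L$ and $1/\rho(M)$.*

**Corollary 9.** *At fixed treewidth, the problem is solvable in deterministic polynomial time in each of the following cases.*

1. *Every matrix with the same sign pattern as $M$ is a P-matrix.*
2. *$M$ is a P-matrix, and each principal submatrix has polynomially bounded condition number after some positive row and column scaling, chosen separately for each submatrix.*

*Proof.* In the first case, relative perturbations of size less than one preserve signs, so $\rho(M)=1$.

In the second case, suppose that a relative perturbation of size $\varepsilon$ destroys the P-property. By continuity, a perturbation of at most that size makes some principal submatrix $K$ singular. Scale $K$ as in the hypothesis, which preserves relative perturbations. If $(K+K')v=0$ with $v\ne0$ and $|K'|\le\varepsilon|K|$, then
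$$\|v\|_\infty\le\varepsilon\|K^{-1}\|_\infty\|K\|_\infty\|v\|_\infty.$$
Thus $1/\varepsilon$ is at most the condition number. This is the standard perturbation bound underlying Bauer's optimal scaling [2]. ∎

The matrices of small margin form a thin layer along the boundary of the set of P-matrices, in the following sense.

**Lemma 10.** *Fix the positions and signs of $\nu$ nonzero entries. Choose the logarithms of their absolute values independently, with densities at most $\phi$. For $\varepsilon\le1/2$, the probability of obtaining a P-matrix with margin less than $\varepsilon$ is at most $4\nu\phi\varepsilon$.*

*Proof.* Let $\mathcal P_0\subseteq\mathbb R^\nu$ be the set of logarithm vectors of P-matrices. Every minor is affine in each entry, so $\mathcal P_0$ meets every axis-parallel line in an interval.

Let $\mathcal P_i$ consist of the points that stay in $\mathcal P_0$ when their first $i$ coordinates change by at most $2\varepsilon$ each. It is an intersection of translates of $\mathcal P_0$, so it has the same interval property. On each line in direction $i$, the set $\mathcal P_{i-1}\setminus\mathcal P_i$ has length at most $4\varepsilon$. Its probability is therefore at most $4\phi\varepsilon$. Points of $\mathcal P_\nu$ have margin at least $\varepsilon$, since $|\ln(1\pm\varepsilon)|\le2\varepsilon$. ∎

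This probability is not conditioned on the matrix being a P-matrix. In particular, the lemma does not reduce arbitrary instances to instances with a margin.

### 5.2 Matrices of small handicap

The *handicap* of $M$ is the least $\kappa\ge0$ such that, for every $d$, the products $\pi_i=d_i(Md)_i$ satisfy
$$\sum_{\pi_i<0}|\pi_i|\le(1+4\kappa)\sum_{\pi_i>0}\pi_i.$$
The *optimized handicap* $\kappa^*(M)$ is the infimum of the handicap of $DM$ over positive diagonal matrices $D$.

Margin and handicap are incomparable. For the matrix (1), the vector with $d_i=1$, $d_{i+1}=-1$ and third entry zero gives $(1+4\kappa)D_{i+1,i+1}\ge(a-1)D_{ii}$, with indices taken cyclically. Multiplying these three inequalities shows that $1+4\kappa^*\ge a-1$. Conversely, a nearly singular positive definite matrix can have arbitrarily small margin, but it has handicap zero. Nevertheless, both parameters bound $\tau$.

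**Lemma 11.** *The parameter $\tau(M,q)$ is at most polynomial in $L$ and $1+\kappa^*(M)$.*

*Proof.* Matrices of order at most two are covered by Lemma 12 below. For $n\ge3$ and $t\ge1$, E.-Nagy and Végh [10] prove the following. If some row scaling has handicap at most $t$, then one with entries in $[1,t^{2n^2}2^{O(n^2L)}]$ has handicap at most $8n^2t$. Rounding its entries up to integers at most doubles $1+4\kappa$. A certificate $(G,m)$ for $(DM,Dq)$ gives a certificate $(GD,m)$ for $(M,q)$. It is therefore enough to bound $\tau$ in terms of the unscaled handicap $\kappa$.

Put $K=\lceil n(1+4\kappa)\rceil$ and $R=6K$. If all products $\pi_i$ are at most a number $c\ge0$, then they are all at least $-Kc$.

For every $\mu>0$ there is a *central point* $Y(\mu)=(Z,W)>0$ with $W=MZ+q$ and $Z_iW_i=\mu$ [14]. Let $\|x\|_\mu=\max_j|x_j|/Y_j(\mu)$. We need three estimates, of a kind familiar from interior point analysis.

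**(a)** *If $y$ is complementary, $Ay'=-q$, and $\|y'-y\|_\mu\le1/2$, then $\|y\|_\mu\le R$ and $\|y-y^*\|_\mu\le R$.*

The products of $y'-Y(\mu)$ satisfy $\pi_i/\mu=(z_i'/Z_i-1)(w_i'/W_i-1)$. One factor lies in $[-3/2,-1/2]$. The other is at least $v_i-3/2$, where $v_i=\max(z_i/Z_i,w_i/W_i)$. Thus $\pi_i/\mu\le9/4$, and $\pi_i/\mu\le-(v_i-3/2)/2$ when $v_i>3/2$. Hence $v_i\le3/2+9K/2\le R$. This bound also applies to $y^*$. Since both pairs are nonnegative, it applies to their difference.

**(b)** *For all $x$, $\|x\|_\mu\le R\|x\|_{2\mu}$.*

Write $Y(2\mu)=(Z',W')$. The products of $Y(2\mu)-Y(\mu)$ satisfy $\pi_i/\mu=3-Z_i'/Z_i-W_i'/W_i\le3$. Hence both ratios are at most $3+3K\le R$.

**(c)** *There is $\Gamma\le2^{\operatorname{poly}(L)}$ such that $\|Y(\mu)-y^*\|_\infty\le\Gamma\sqrt\mu$.*

The vector $f=Z-z^*$ has $f_i(Mf)_i\le\mu$. So each $i$ satisfies $|f_i|\le t$ or $\operatorname{sgn}(f_i)(Mf)_i\le t$, with $t=\sqrt\mu$. Fix these alternatives, the signs of $f$, and a coordinate of largest absolute value. Normalize that coordinate to $\pm1$, and minimize $t\ge0$. The Fiedler–Pták criterion makes the optimum of this linear program positive, so it is at least $2^{-\operatorname{poly}(L)}$. This bounds $f$, and hence also $Mf$.

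We now build the certificate. For each $\mu$, choose a basis $C_\mu$ maximizing $|\det C_\mu|$ times the product of the $Y_j(\mu)$ over its columns. Choose also a basis $C_*$ containing the support of $y^*$. Let $G$ consist of the rows of $C_*^{-1}$ and of $C_\mu^{-1}$ for all $\mu=2^j$ with $|j|\le J$. Here $J$ is a sufficiently large polynomial in $L$ and $\log R$. Let $m=8(n+1)R^2$, and suppose that a complementary pair $y$ satisfies (3).

By Cramer's rule and the choice of $C_\mu$, its tableau $T$ satisfies $|T_{ij}|Y_j(\mu)\le Y_i(\mu)$, where rows are indexed by basic variables. Each row has at most $n+1$ nonzero entries. Subtracting $Tx$ from the basic coordinates of $x$ therefore gives a vector $x'$ with
$$Ax'=0,\qquad\|x'-x\|_\mu\le\frac{n+1}m\|x\|_\mu.\tag{7}$$

We claim that $\|x\|_\mu\le R$ for all the chosen $\mu$. First let $\mu=2^J$. By (c) and $Z_iW_i=\mu$, every entry of $Y(\mu)$ is at least $\mu/(U+\Gamma\sqrt\mu)$. Thus $\|y^*\|_\mu\le1/4$ for large enough $J$.

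Suppose that $\|x\|_\mu>R$, and put $t=\min(1,2R/\|x\|_\mu)$. By (7), the point $y^*+tx'$ is within distance $1/2$ of the complementary pair $ty$ in this norm. If $t=1$, this contradicts (a) directly. If $t<1$, it contradicts (a) because $\|ty\|_\mu\ge2R-1/4$.

For smaller $\mu$, induction and (b) give $\|x\|_\mu\le R^2$. By (7), the point $y^*+x'$ is within distance $1/2$ of $y$. Now (a) proves the claim.

At $\mu=2^{-J}$, the claim and (c) bound all coordinates of $x$ outside $C_*$ by $R\Gamma\sqrt\mu$. Let $T$ be the tableau of $C_*$. Its rows in (3) give $|x_i|\le3\sum_{j\notin C_*}|T_{ij}||x_j|$ for each basic $i$. For large enough $J$, it follows that $\|x\|_\infty<1/\Delta$.

Finally, suppose that $x\ne0$. The positive entries of $y^*$ are at least $1/\Delta$, so $y$ is positive wherever $y^*$ is. We can therefore scale $x$ up until $\|x\|_\infty=1/\Delta$, keeping $y^*+x$ complementary. Inequality (3) is homogeneous, so the new pair contradicts the bound just proved. ∎

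### 5.3 Tridiagonal matrices

Tridiagonal P-matrices have small certificates with no numerical assumption.

**Lemma 12.** *If $M$ is a tridiagonal P-matrix, then $\tau(M,q)$ is polynomial in $L$.*

*Proof.* Let $G$ consist of the rows of $M_{JJ}^{-1}$, padded with zeros, for all intervals $J$. Take $m=2$, and suppose that $x=(d,e)$ satisfies (2) and (3). If $d=0$, the singleton intervals force $e=0$.

Otherwise, conjugate $M$ by a diagonal sign matrix, and change $d$, $e$ and $G$ accordingly, so that $d\ge0$. Take a maximal interval on which $d>0$. By (2), $e\le0$ on this interval. Split it between $i$ and $i+1$ unless both $M_{i,i+1}$ and $M_{i+1,i}$ are negative.

Let $J=[a,b]$ be the leftmost piece with $M_{b,b+1}d_{b+1}\ge0$, reading terms outside the matrix as zero. Such a piece exists, since the last piece qualifies. We also have $M_{a,a-1}d_{a-1}\ge0$. For the first piece this term is zero. For any other piece, the choice of $J$ gives $M_{a-1,a}<0$, so the split implies $M_{a,a-1}\ge0$.

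The P-matrix $M_{JJ}$ has nonpositive off-diagonal entries, so row $a$ of its inverse is a nonnegative vector $\lambda^\top$. For this row,
$$\lambda^\top Ax=d_a+\lambda_aM_{a,a-1}d_{a-1}+\lambda_bM_{b,b+1}d_{b+1}-\sum_{i\in J}\lambda_ie_i.$$
Every term contributes a nonnegative amount, and the first is positive. Thus $|\lambda^\top Ax|=|\lambda^\top A|\,|x|>0$, contradicting (3). ∎

Combining Theorem 5 with Lemmas 7, 11 and 12, we obtain one algorithm for all three classes.

**Corollary 13.** *At fixed treewidth, the algorithm of Theorem 5 takes expected time polynomial in $L$ and*
$$\min\Bigl\{1+\kappa^*(M),\ \min_{M'}1/\rho(M')\Bigr\},$$
*where $M'$ ranges over the principal pivot transforms of $M$. It takes expected polynomial time on all tridiagonal P-matrices.*
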